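# Möbius transformation and the conformal length of a knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least conformal length of a knotted curve in the three-sphere. Every nontrivial knot has a Möbius image which meets each transverse great sphere in at least four points. Its conformal length is therefore at least $4\pi$. This constant is sharp, and it is the infimum in every two-bridge knot type. The result is a Möbius-invariant form of the Fáry–Milnor theorem and strengthens the second hull theorem. The same method determines the conformal length of every torus knot type up to a factor of five. It also raises the constant in Pardon's distortion bound from $1/160$ to $1/5$ for piecewise smooth curves.

## 1 Introduction

The subject of this paper is the conformal length of a closed curve $K$ in the unit sphere $S^3\subset\mathbb R^4$,
$$
\Lambda(K)=\sup_{\|\beta\|<1}\int_K\frac{(1-\|\beta\|^2)^{1/2}}{1-\beta^Tx}\,ds(x).\tag{1}
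$$
This is the supremum of the lengths of the Möbius images of $K$, that is, its conformal volume in the sense of Li and Yau (1982). Every closed curve has $\Lambda(K)\ge2\pi$, with equality for circles, and a curve with a double point has $\Lambda(K)\ge4\pi$. We ask how small $\Lambda(K)$ can be when $K$ is knotted.

The corresponding problem for total curvature was solved by Fáry (1949) and Milnor (1950). Cantarella et al. (2003) refined their theorem by showing that a knot in $\mathbb R^3$ has a nonempty second hull: some point has the property that every plane through it cuts the knot at least four times. Möbius-invariant measures of knottedness have been studied by Freedman et al. (1994) and Langevin and O'Hara (2005).

Conformal length entered knot theory through Gromov's (1983) question on distortion. Pardon (2011) proved that the $(p,q)$ torus knot has distortion at least $\min(p,q)/160$, and his argument bounds a variant of (1) which was isolated by Gromov and Guth (2012). Further lower bounds are due to Blair et al. (2020) and Vasudevan (2025). These estimates concern complicated knots and do not identify the threshold at which knotting begins. We have not found that threshold determined, or conjectured, in the literature.

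We show that the threshold is $4\pi$. The results are:

1. every nontrivial knot has a Möbius image which meets all transverse great spheres at least four times, so that $\Lambda(K)\ge4\pi$;
2. the infimum of $\Lambda$ in a knot type is at most $2\pi$ times the bridge number, and so equals $4\pi$ for two-bridge knots;
3. for meridionally small knots, $\Lambda(K)$ is at least $2\pi/5$ times the meridional rank;
4. a piecewise smooth $(p,q)$ torus knot has distortion at least $\min(p,q)/5$.

Two ingredients have clear precedents. Normalization by a Möbius transformation goes back to Hersch (1970). The idea of discarding the unimportant side of a surface that meets the knot in few points is used by Cantarella et al. (2003) and Pardon (2011). The former authors replace the discarded arc by a straight segment, which creates no new intersections with planes. This is not available for round spheres, and we work instead with homomorphisms of the knot group.

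In what follows a knot is a simple closed curve made of finitely many regular smooth arcs which meet without cusps. A surface is transverse to $K$ if it avoids the corners of $K$ and is nowhere tangent to $K$. The open unit ball in $\mathbb R^d$ is $D^d$. We write $G=\pi_1(S^3\setminus K)$, and a meridian is a conjugate of a small loop around $K$ or of its inverse. For a knot type $\mathcal K$, the infimum of $\Lambda(K)$ over $K\in\mathcal K$ is denoted by $\Lambda(\mathcal K)$.

The proofs are collected in the Supplementary Material.

## 2 Möbius transformation and round balls in $S^3$

### 2.1 Möbius transformation on $S^3$

For $\beta\in D^4$, let $T_\beta$ be the linear map which fixes $\beta$ and multiplies vectors orthogonal to $\beta$ by $(1-\|\beta\|^2)^{1/2}$. Put
$$
\mathcal M_\beta(x)=\frac{T_\beta(x-\beta)}{1-\beta^Tx},\qquad x\in S^3.\tag{2}
$$
This is a Möbius transformation, and its conformal factor is the integrand in (1). Every Möbius transformation of $S^3$ is a map (2) followed by an orthogonal map. The same formula with $\beta\in D^3$ is used on $S^2$.

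A round ball is a set $U=\{x\in S^3\,;\,u^Tx>t\}$, where $\|u\|=1$ and $|t|<1$. Its half-space is $\hat U=\{y\in\mathbb R^4\,;\,u^Ty>t\}$, and its boundary is a round sphere. By (2), $\mathcal M_\beta$ sends a round sphere to a great sphere if and only if the hyperplane of that sphere contains $\beta$.

**Definition 1.** The depth of $\beta\in D^4$ with respect to $K$ is the least number of points of $K\cap S$, taken over the round spheres $S$ which are transverse to $K$ and whose hyperplanes contain $\beta$.

The depth is an even number. Almost every great sphere is transverse to a given knot, and by Crofton's formula the length of the knot is $\pi$ times the mean number of intersections. Hence
$$
\Lambda(K)\ \ge\ \operatorname{length}\{\mathcal M_\beta(K)\}\ \ge\ \pi\operatorname{depth}(\beta).\tag{3}
$$

### 2.2 Covers by round balls

To find a deep point we shall show that certain half-spaces cannot cover the closed unit ball. The first step is a Möbius normalization.

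**Lemma 1.** Suppose that the half-spaces of finitely many round balls cover the closure of $D^4$. Then there is a subfamily of at most five of the balls which covers $S^3$, and in which any three balls have a common point.

The condition on triples makes van Kampen's theorem applicable.

**Lemma 2.** Let $U_0,\dots,U_m$ be round balls which cover $S^3$, any three of them having a common point. Put $V_i=U_i\setminus K$. Choose $y_0\in V_0$, points $y_i\in V_0\cap V_i$, and paths in $V_0$ from $y_0$ to each $y_i$. Then $G$ is generated by the images of the groups $\pi_1(V_i,y_i)$, transported along these paths.

### 2.3 Light balls

**Definition 2.** Let $\rho$ be a homomorphism from $G$ to a group. A round ball $U$ is $\rho$-light if its boundary is transverse to $K$ and meets $K$ in at most two points, and the image of $\pi_1(U\setminus K)$ under $\rho$ is abelian.

The last condition does not depend on base points or paths.

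**Lemma 3.** Suppose that finitely many $\rho$-light balls cover $S^3$, and that any three of them have a common point. Then $\rho(G)$ is abelian.

If $K$ is composite, a sphere which meets $K$ twice may be knotted on both sides. The next lemma makes a consistent choice of side.

**Lemma 4.** Let $K$ be nontrivial. Let $S_1,\dots,S_n$ be round spheres, each transverse to $K$ and meeting it in at most two points. Then there is a homomorphism $\rho$ with nonabelian image such that each $S_j$ bounds a $\rho$-light ball.

## 3 The least conformal length of a knot

### 3.1 A lower bound

Lemmas 1, 3 and 4 lead to the main result.

**Theorem 1.** Let $K\subset S^3$ be a nontrivial knot. Then some $\beta\in D^4$ has depth at least four. Consequently
$$
\Lambda(K)\ge4\pi .
$$

In particular, an embedded closed curve with $\Lambda(K)<4\pi$ is unknotted.

### 3.2 An upper bound

**Theorem 2.** The following hold.

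(i) If $\mathcal K$ is a knot type with bridge number $b\ge2$, then $\Lambda(\mathcal K)\le2\pi b$.

(ii) For coprime positive integers $p,q$ and $0<\varepsilon<\pi/2$, the smooth torus knot $t\mapsto(e^{ipt}\cos\varepsilon,\ e^{iqt}\sin\varepsilon)$ has conformal length at most $2\pi(p^2+q^2\tan^2\varepsilon)^{1/2}$.

Part (ii) with $p=2$ and $q=3$ shows that Theorem 1 is sharp even among smooth trefoils. Part (i) gives the exact value in infinitely many knot types.

**Corollary 1.** Every two-bridge knot type has $\Lambda(\mathcal K)=4\pi$.

### 3.3 Some consequences

Identify $S^3$ with $\mathbb R^3\cup\{\infty\}$ by stereographic projection. The points of $D^4$ then correspond to pairs $(a,\sigma)$ with $a\in\mathbb R^3$ and $\sigma>0$, as in the upper half-space model of hyperbolic space. For $K\subset\mathbb R^3$, formula (1) becomes
$$
\Lambda(K)=\sup_{a,\sigma}\int_K\frac{2\sigma}{\sigma^2+\|x-a\|^2}\,ds(x).\tag{4}
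$$
The spheres which enter Definition 1 are the planes through $a$, together with the spheres of arbitrary centre $c$ and radius $(\sigma^2+\|c-a\|^2)^{1/2}$. Theorem 1 thus takes the following form.

**Corollary 2.** For every nontrivial knot $K\subset\mathbb R^3$ there are $a\in\mathbb R^3$ and $\sigma>0$ with this property: every plane through $a$, and every sphere with centre $c$ and radius $(\sigma^2+\|c-a\|^2)^{1/2}$, meets $K$ at least four times if it is transverse to $K$.

The assertion about planes is the second hull theorem of Cantarella et al. (2003), stated for transverse planes.

Conformal length also controls minimal surfaces. Fraser and Schoen (2011, §5) showed that a free boundary minimal surface $\Sigma$ in the unit ball satisfies $2\operatorname{area}(\Sigma)=\operatorname{length}(\partial\Sigma)$, and that no Möbius transformation increases the length of $\partial\Sigma$. Bernstein (2020) showed that a complete surface in hyperbolic space with $C^1$-regular asymptotic boundary $\Gamma$ has hyperbolic entropy at least $\Lambda(\Gamma)/(2\pi)$. These results and Theorem 1 give the next statement at once.

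**Corollary 3.** (i) If a free boundary minimal surface in $D^4$ has a boundary component which is a nontrivial knot, then its area is at least $2\pi$.

(ii) If the $C^1$-regular asymptotic boundary of a complete surface in hyperbolic four-space is a nontrivial knot, then the surface has hyperbolic entropy at least two.

## 4 Meridionally small knots

Lemmas 1 and 2 also apply to spheres which meet the knot in many points. The meridional rank $\mu(K)$ is the least number of meridians which generate $G$.

**Definition 3.** A knot $K$ is meridionally small if every tame sphere $S$ which meets $K$ transversally in $2n\ge2$ points has one of the following properties.

(i) There is a disc which is disjoint from $K$ and meets $S$ exactly in its boundary, and this boundary separates the points of $K\cap S$ in $S$ into two nonempty sets.

(ii) We have $n=1$, and $S$ bounds a ball which meets $K$ in an unknotted arc.

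Equivalently, the knot exterior contains no essential planar surface with meridional boundary. Torus knots have this property (Tsau, 1994).

**Lemma 5.** Let $K$ be meridionally small, and let a tame sphere meet $K$ transversally in $2n$ points. Then the sphere bounds a ball $U$ such that the image of $\pi_1(U\setminus K)$ in $G$ lies in a subgroup generated by at most $n$ meridians.

**Theorem 3.** Let $K$ be nontrivial and meridionally small. Then some $\beta\in D^4$ has depth at least $2\lceil\mu(K)/5\rceil$. Consequently $\Lambda(K)\ge2\pi\lceil\mu(K)/5\rceil$.

The distortion $\delta(K)$ of a knot in $\mathbb R^3$ is the supremum, over pairs of distinct points of $K$, of their distance along $K$ divided by their Euclidean distance.

**Lemma 6.** Every knot $K\subset\mathbb R^3$ satisfies $\Lambda(K)\le2\pi\delta(K)$.

For $2\le p<q$, the $(p,q)$ torus knot has meridional rank $p$ (Rost and Zieschang, 1987). Theorem 2(ii), Theorem 3 and Lemma 6 therefore yield the following.

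**Corollary 4.** Let $\mathcal T_{p,q}$ be the type of the $(p,q)$ torus knot, where $2\le p<q$. Then
$$
2\pi\max(2,\lceil p/5\rceil)\le\Lambda(\mathcal T_{p,q})\le2\pi p ,
$$
and every knot of this type in $\mathbb R^3$ has distortion at least $\lceil p/5\rceil$.

The entry $2$ in the maximum comes from Theorem 1. The constant $1/5$ is 32 times that of Pardon (2011). His theorem allows rectifiable curves, whereas ours are piecewise smooth.

## 5 Comparison with total curvature

Conformal length and total curvature have the same least value $2\pi$ for closed curves and the same infimum $4\pi$ for knotted curves. Milnor (1950) showed that the infimum of total curvature in a knot type is $2\pi b$. By Theorem 2 the conformal length of the type is no larger, and by Corollary 1 the two agree when $b=2$.

The two invariants differ for composite knots. Connected sums of arbitrarily many trefoils can be tied with bounded distortion (Gromov, 1983; O'Hara, 1992). By Lemma 6 their conformal length stays bounded, although their bridge number and meridional rank do not. Some hypothesis such as meridional smallness is therefore needed in Theorem 3.

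We do not claim that the factor five in Theorem 3 is optimal. The exact value of $\Lambda(\mathcal T_{p,q})$ for $p\ge3$ is not determined here.

# Supplementary Material

## S1 Proofs

### S1.1 Proof of Lemma 1

Give $\mathbb R^5$ the Lorentz form $\langle v,w\rangle=v_1w_1+\dots+v_4w_4-v_5w_5$, and let $\mathbb H=\{a\,;\,\langle a,a\rangle=-1,\ a_5>0\}$. Write the half-spaces as $\hat U_i=\{y\,;\,\langle v_i,(y,1)\rangle>0\}$, where $\langle v_i,v_i\rangle=1$. Define
$$
f(a)=\max_i\langle v_i,a\rangle,\qquad a\in\mathbb H .
$$
If $a=(1-\|y\|^2)^{-1/2}(y,1)$ with $y\in D^4$, then
$$
f(a)=(1-\|y\|^2)^{-1/2}\max_i\langle v_i,(y,1)\rangle .
$$
By hypothesis the last maximum is positive on the closure of $D^4$, and so it is bounded below there by a positive constant. Thus $f$ is positive and proper, and it attains its minimum.

The Lorentz transformations which preserve $\mathbb H$ act transitively on $\mathbb H$, and they act on $S^3$ as Möbius transformations. The conclusion of the lemma is Möbius invariant. We may therefore assume that the minimum is attained at $o=(0,0,0,0,1)$.

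Write $f(o)=\sinh s$, where $s>0$, and let $I$ be the set of indices for which $\langle v_i,o\rangle=\sinh s$. For $i\in I$ we have $v_i=(u_i\cosh s,-\sinh s)$ with $u_i\in S^3$, so that
$$
U_i=\{x\in S^3\,;\,u_i^Tx>-\tanh s\}\supset\{x\in S^3\,;\,u_i^Tx\ge0\}.\tag{S1}
$$

Suppose that some $x\in S^3$ had $u_i^Tx<0$ for all $i\in I$. Then $f(x\sinh\tau,\cosh\tau)<f(o)$ for small $\tau>0$, which is impossible. Hence $0$ lies in the convex hull of $\{u_i\,;\,i\in I\}$. By Carathéodory's theorem it lies in the convex hull of at most five of these vectors.

For every $x\in S^3$, one of these vectors has $u_i^Tx\ge0$. By (S1) the corresponding balls cover $S^3$. Finally, any three vectors in $\mathbb R^4$ are orthogonal to a common unit vector, and by (S1) this vector belongs to the three corresponding balls. ∎

### S1.2 Proof of Lemma 2

The intersection of two round balls is connected or empty. Indeed, if their boundaries meet, sending a common point to infinity turns both balls into half-spaces of $\mathbb R^3$. Otherwise the balls are nested, or disjoint, or they intersect in a spherical shell.

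Removing $K$ from a nonempty connected open set leaves a nonempty connected set. Hence each $V_i\cap V_j$ is nonempty and connected, and each $V_0\cap V_i\cap V_j$ is nonempty.

Put $W_i=V_0\cup V_i$. These open sets contain $y_0$ and cover $S^3\setminus K$. The intersection
$$
W_i\cap W_j=V_0\cup(V_i\cap V_j)
$$
is connected, since it is the union of two connected sets which meet. By the surjectivity part of van Kampen's theorem (Hatcher, 2002, Theorem 1.20), the images of the groups $\pi_1(W_i,y_0)$ generate $G$. As $V_0\cap V_i$ is connected, the same theorem shows that $\pi_1(W_i,y_i)$ is generated by the images of $\pi_1(V_0,y_i)$ and $\pi_1(V_i,y_i)$. The lemma follows. ∎

### S1.3 Proof of Lemma 3

Denote the balls by $U_0,\dots,U_m$, numbered so that $U_0$ meets $K$, and put $V_i=U_i\setminus K$.

If $U_i$ is disjoint from $K$, then $V_i$ is simply connected. Otherwise $U_i\cap K$ is connected, because $\partial U_i$ meets $K$ in at most two points. Since $U_i$ is simply connected, $\pi_1(V_i,y)$ is then normally generated by any one meridian loop in $V_i$ based at $y$. Its image under $\rho$ is abelian, and is therefore generated by the image of that loop.

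Call an index $i$ good if
$$
\rho\{\pi_1(V_i,y)\}\subset\rho\{\pi_1(V_0,y)\},\qquad y\in V_0\cap V_i ,
$$
where both groups are mapped into $G$ along the same path. The condition does not depend on this path. It does not depend on $y$, because $V_0\cap V_i$ is connected. The index $0$ is good, and so is every $i$ with $U_i\cap K=\emptyset$.

Suppose that $i$ is good and that $U_i\cap U_j$ meets $K$. Choose $y\in V_0\cap V_i\cap V_j$. As $V_i\cap V_j$ is connected, it contains a meridian loop based at $y$. The image of this loop generates both $\rho\{\pi_1(V_i,y)\}$ and $\rho\{\pi_1(V_j,y)\}$. Thus $j$ is good.

The open sets $U_i\cap K$ cover the connected set $K$, so every index is good. By Lemma 2, $\rho(G)=\rho\{\pi_1(V_0)\}$, and this group is abelian. ∎

### S1.4 Proof of Lemma 4

We use induction on $n$. For $n=0$ take $\rho$ to be the identity of $G$. The group of a nontrivial knot is nonabelian (Papakyriakopoulos, 1957).

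Suppose that $\rho$ has the required properties for $S_1,\dots,S_{n-1}$. Let $U$ and $U'$ be the two balls bounded by $S=S_n$. If one of them is $\rho$-light, there is nothing to prove. This is the case when $S\cap K=\emptyset$. We may therefore assume that $S\cap K$ consists of two points and that neither ball is $\rho$-light.

Take the base point in $S\setminus K$. The group $\pi_1(S\setminus K)$ is infinite cyclic and is generated by a meridian $m$. By van Kampen's theorem, $G$ is the amalgamated product over $\langle m\rangle$ of
$$
G_U=\pi_1(\overline U\setminus K)\quad\text{and}\quad G_{U'}=\pi_1(\overline{U'}\setminus K).
$$
Let $\operatorname{lk}:G\to\mathbb Z$ be the linking number with $K$, normalized by $\operatorname{lk}(m)=1$. The formulae
$$
\rho'(g)=\rho(m)^{\operatorname{lk}(g)}\quad(g\in G_U),\qquad\rho'(g)=\rho(g)\quad(g\in G_{U'})
$$
agree on $\langle m\rangle$, so they define a homomorphism $\rho'$ on $G$. The construction is compatible with moving the base point within $S\setminus K$. The image of $\rho'$ contains the nonabelian group $\rho(G_{U'})$, and $U$ is $\rho'$-light.

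It remains to show that every $\rho$-light ball $V$ is $\rho'$-light. This is clear if $V\subset U$ or $V\subset U'$. Otherwise $E=V\cap S$ is an open disc or the whole of $S$, and we place the base point in $E\setminus K$.

By van Kampen's theorem, $\pi_1(V\setminus K)$ is generated by the images of
$$
P=\pi_1\{(V\cap\overline U)\setminus K\}\quad\text{and}\quad P'=\pi_1\{(V\cap\overline{U'})\setminus K\}.
$$
Let $A=\rho\{\pi_1(V\setminus K)\}$, which is abelian. Then $\rho'(P)\subset\langle\rho(m)\rangle$ and $\rho'(P')\subset A$. There are two cases.

(i) Suppose that $E$ meets $K$. Then $m^{\pm1}$ is represented by a loop in $E\setminus K$, so that $\rho(m)\in A$. Hence $\rho'\{\pi_1(V\setminus K)\}\subset A$.

(ii) Suppose that $E$ does not meet $K$. The set $V\cap K$ is connected or empty, so it avoids one of $V\cap\overline U$ and $V\cap\overline{U'}$. Each of these two sets is simply connected, by van Kampen's theorem, because $V$ and $E$ are. Thus one of $P$ and $P'$ is trivial, and $\rho'\{\pi_1(V\setminus K)\}$ lies in $\langle\rho(m)\rangle$ or in $A$.

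In both cases the image is abelian. ∎

### S1.5 Proof of Theorem 1

Assume that every point of $D^4$ has depth at most two.

Given $\beta\in D^4$, choose a hyperplane $\{u^Ty=t\}$ through $\beta$ whose sphere $S_\beta$ is transverse to $K$ and meets $K$ in at most two points. Choose $\eta>0$, with $|t|+\eta<1$, so small that all the parallel spheres with levels in $[t-\eta,t+\eta]$ are transverse to $K$. Put
$$
U_\beta^+=\{x\in S^3\,;\,u^Tx>t-\eta\},\qquad U_\beta^-=\{x\in S^3\,;\,u^Tx<t+\eta\}.
$$
Between these levels the pair $(S^3,K)$ is a product. Hence, for any $\rho$, if one of the balls bounded by $S_\beta$ is $\rho$-light, then so is the corresponding enlarged ball $U_\beta^\pm$. The slab
$$
N_\beta=\{y\in\mathbb R^4\,;\,|u^Ty-t|<\eta\}
$$
is a neighbourhood of $\beta$, and it lies in the half-spaces of both enlarged balls.

Given $x\in S^3$, choose a small round ball $U_x$ centred at $x$ which either has closure disjoint from $K$, or meets $K$ in an unknotted arc transverse to its boundary. The group $\pi_1(U_x\setminus K)$ is cyclic, so $U_x$ is $\rho$-light for every $\rho$. Its half-space is a neighbourhood of $x$ in $\mathbb R^4$.

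By compactness, finitely many of the sets $N_\beta$ and $\hat U_x$ cover the closure of $D^4$. Apply Lemma 4 to the spheres $S_\beta$ of the slabs which occur. We obtain a homomorphism $\rho$ with nonabelian image, and finitely many $\rho$-light balls whose half-spaces cover the closure of $D^4$.

By Lemma 1, some of these balls cover $S^3$ and have nonempty triple intersections. Lemma 3 then shows that $\rho(G)$ is abelian, a contradiction. Thus some point has depth at least four, and (3) gives $\Lambda(K)\ge4\pi$. ∎

### S1.6 Proof of Theorem 2

(i) Use the coordinates $x=(u\operatorname{sech}t,\tanh t)$, where $u\in S^2$ and $t\in\mathbb R$. The round metric is $\operatorname{sech}^2t\,(dt^2+du^2)$.

We first construct continuous, piecewise smooth paths $u_1,\dots,u_{2b}:[0,3]\to S^2$. Their graphs will form a knot of type $\mathcal K$, and they will satisfy
$$
\sum_{j=1}^{2b}u_j(\tau)=0,\qquad0\le\tau\le3.\tag{S2}
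$$

Let $c(\alpha)$ be the configuration of points on the equator of $S^2$ with longitudes $2\pi k/b\pm\alpha$, $k=1,\dots,b$. Its sum is zero because $b\ge2$. Put $\alpha_0=\pi/(2b)$. Use $c(\alpha_0\tau)$ for $0\le\tau\le1$ and $c\{\alpha_0(3-\tau)\}$ for $2\le\tau\le3$. These two pieces are trivial tangles with $b$ arcs. Since $\mathcal K$ has a $b$-bridge presentation, we can insert on $[1,2]$ a smooth braid which begins and ends at $c(\alpha_0)$, so that the resulting curve has type $\mathcal K$.

For $N\ge3$ distinct points $u_j\in S^2$ there is a unique $\beta\in D^3$ with $\sum_j\mathcal M_\beta(u_j)=0$; see Douady and Earle (1986) and Springborn (2005). This $\beta$ is the critical point of
$$
\sum_{j=1}^N\log(1-\beta^Tu_j)-\frac N2\log(1-\|\beta\|^2).
$$
After the critical point is moved to the origin, the Hessian is $NI-\sum_ju_ju_j^T$; the same matrix occurs for the spherical Cauchy likelihood in Kato and McCullagh (2015). It is positive definite, since the points do not lie on one line through the origin. By the implicit function theorem, $\beta$ depends smoothly on the points.

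Apply $\mathcal M_{\beta(\tau)}$ to the braid at each level $\tau\in[1,2]$. We have $\beta(1)=\beta(2)=0$, and the maps $\mathcal M_{r\beta(\tau)}$, $0\le r\le1$, provide an isotopy. The knot type is therefore unchanged, and (S2) now holds.

Let $K_\varepsilon$ be the union of the graphs $t\mapsto u_j(\varepsilon t)$, $0\le t\le3/\varepsilon$, and let $C$ be a bound for the speeds of the paths $u_j$. Fix $\beta=(\beta',\beta_4)\in D^4$ and put
$$
A=\Big(\frac{1-\beta_4^2}{1-\|\beta\|^2}\Big)^{1/2},\qquad B=\frac{\beta'}{(1-\|\beta\|^2)^{1/2}},\qquad\tanh t_0=\beta_4 .
$$
Then $A^2-\|B\|^2=1$. With $h(t)=A\cosh(t-t_0)$, the integral in (1) for $K_\varepsilon$ is at most
$$
(1+C^2\varepsilon^2)^{1/2}\int_0^{3/\varepsilon}\sum_{j=1}^{2b}\frac{dt}{h(t)-B^Tu_j(\varepsilon t)} .
$$

For $|y|\le\|B\|<h$ we have
$$
\frac1{h-y}=\frac{h+y}{h^2-y^2}\le\frac{h+y}{h^2-\|B\|^2}.
$$
We sum this over $j$ and use (S2). Since $h^2-\|B\|^2=1+A^2\sinh^2(t-t_0)$, it follows that
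$$
\Lambda(K_\varepsilon)\le2b\,(1+C^2\varepsilon^2)^{1/2}\sup_{A\ge1}\int_{-\infty}^\infty\frac{A\cosh t}{1+A^2\sinh^2t}\,dt=2\pi b\,(1+C^2\varepsilon^2)^{1/2}.
$$
Letting $\varepsilon\to0$ proves (i).

(ii) Write $\beta=(\beta_1,\beta_2)\in\mathbb C^2$, and put $P=1-|\beta_2|\sin\varepsilon$ and $R=|\beta_1|\cos\varepsilon$. Along the curve,
$$
1-\beta^Tx\ge P-R\cos(pt-\arg\beta_1).
$$
Moreover $P>0$ and
$$
P^2-R^2=(1-\|\beta\|^2)\cos^2\varepsilon+(|\beta_2|-\sin\varepsilon)^2\ge(1-\|\beta\|^2)\cos^2\varepsilon .
$$
The curve has constant speed $(p^2\cos^2\varepsilon+q^2\sin^2\varepsilon)^{1/2}$, and
$$
\int_0^{2\pi}\frac{dt}{P-R\cos pt}=\frac{2\pi}{(P^2-R^2)^{1/2}} .
$$
Substitution in (1) gives the bound. ∎

### S1.7 Proof of Lemma 5

We use induction on $n$. The asserted property of a ball does not depend on base points, since conjugates of meridians are meridians. If $n=0$, take the side which is disjoint from $K$. In case (ii) of Definition 3, take the ball containing the unknotted arc.

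In case (i), let $U$ be the ball bounded by the sphere which contains the disc. The disc divides $U$ into two balls $U_1$ and $U_2$. Their boundaries meet $K$ in $2n_1$ and $2n_2$ points, where $n_1,n_2\ge1$ and $n_1+n_2=n$. The inductive hypothesis applies to both boundaries.

If it selects the complement of some $U_i$, then the complement of $U$ has the required property, because it is contained in the complement of $U_i$.

Otherwise it selects $U_1$ and $U_2$. With the base point on the disc, van Kampen's theorem shows that $\pi_1(U\setminus K)$ is generated by $\pi_1(U_1\setminus K)$ and $\pi_1(U_2\setminus K)$. Its image therefore lies in a subgroup generated by at most $n_1+n_2$ meridians. ∎

### S1.8 Proof of Theorem 3

If $\mu(K)\le5$, the result follows from Theorem 1. Otherwise put $n=\lceil\mu(K)/5\rceil-1$, so that $n\ge1$ and $5n<\mu(K)$. Call a round ball $U$ admissible if the image of $\pi_1(U\setminus K)$ in $G$ lies in a subgroup generated by at most $n$ meridians.

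Assume that every $\beta\in D^4$ has depth at most $2n$. By Lemma 5, each $\beta$ lies on the hyperplane of a transverse round sphere which bounds an admissible ball. A slight enlargement of this ball, as in §S1.5, is admissible and has $\beta$ in its half-space. The small balls $U_x$ of §S1.5 are also admissible.

By compactness, the half-spaces of finitely many admissible balls cover the closure of $D^4$. Lemma 1 provides at most five of these balls to which Lemma 2 applies. Hence $G$ is generated by at most $5n<\mu(K)$ meridians, a contradiction.

Thus some point has depth at least $2n+2$, and (3) gives the bound on $\Lambda(K)$. ∎

### S1.9 Proof of Lemma 6

Let $L$ be the length of $K$, and write $\delta=\delta(K)$.

We first note that a measurable set $E\subset K$ whose diameter along $K$ is at most $d$, where $0<d<L/2$, has length at most $d$. Measure arclength from a point of $E$, so that $E\subset[-d,d]$. Let $d<d'<\min(2d,L/2)$. For each $t\in[-d,d-d']$, at most one of $t$ and $t+d'$ belongs to $E$, and these pairs are disjoint. So $E$ has length at most $2d-(2d-d')=d'$. Now let $d'\to d$.

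Fix $a$ and $\sigma$, and let $\ell(r)$ be the length of the part of $K$ within distance $r$ of $a$. This part has diameter at most $2\delta r$ along $K$. With $r_0=L/(4\delta)$, it follows that $\ell(r)\le2\delta r$ for $r<r_0$, and that $\ell(r)\le L=4\delta r_0$ for all $r$.

Put $z=r_0/\sigma$. Then
$$
\begin{aligned}
\int_K\frac{2\sigma\,ds}{\sigma^2+\|x-a\|^2}
&=\int_0^\infty\frac{4\sigma r\,\ell(r)}{(\sigma^2+r^2)^2}\,dr\\
&\le4\delta\Big(\arctan z-\frac z{1+z^2}\Big)+\frac{8\delta z}{1+z^2}
=4\delta\Big(\arctan z+\frac z{1+z^2}\Big).
\end{aligned}
$$
The last bracket has derivative $2(1+z^2)^{-2}$ and increases to $\pi/2$. The lemma follows from (4). ∎
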